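\documentclass[10pt,aps,pre,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The growth law of SIR prevalence on marginal hierarchical modular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of SIR epidemics on hierarchical modular networks embedded in the square lattice suggest that the supercritical prevalence grows as $t^{d_T-1}$, with a topological dimension $d_T$ that depends on the average degree. Rigorous results have concerned translation invariant networks and the cumulative number of cases, which does not control the number infected at a given time. Here I prove the growth law for infection probability $\lambda=1$, every positive recovery probability and every density of long links. At every time step the mean prevalence lies between two constant multiples of $t^{d_T-1}$. The exponent varies continuously with the link density and takes every value in $(1,\infty)$. A node at Euclidean distance $R$ from the seed is infected at any prescribed time with probability at most $CR^{-2/d_T}$, which is optimal. Both estimates also hold for long-range percolation on $\Z^2$ with decay exponent four. The case $\lambda<1$, which includes the critical point, is not treated.
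\end{abstract}

\maketitle

\section{Introduction}

An epidemic confined to a finite dimensional contact network cannot grow exponentially for long. In the supercritical susceptible-infected-recovered (SIR) model, the cumulative number of cases is expected to follow the volume $t^{d_T}$ of a ball, where $d_T$ is the topological dimension. The prevalence $I(t)$, the mean number of individuals who are ill at time $t$, follows the surface of that ball. It should therefore scale as $t^{d_T-1}$.

\'Odor~\cite{Odor} tested this law on hierarchical modular networks embedded in two dimensions (HMN2d). For the decay exponent $s=4$ of the long links, his simulations gave dimensions between about $3$ and $3.8$, increasing with the average degree. The supercritical growth exponents were compatible with $d_T-1$, although the scaling windows were short. Grassberger~\cite{Gras} had earlier seen non-universal power laws in simulations of the translation invariant analogue.

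The rigorous theory concerns this analogue, long-range percolation on $\Z^d$ with link probabilities of order $|x-y|^{-2d}$. Ding and Sly~\cite{DS} for $d=1$, and B\"aumler~\cite{B1} for all $d$, showed that graph distances grow like $|x-y|^\theta$. B\"aumler also proved that $\theta$ is continuous and strictly decreasing in the link density~\cite{B2}, and that balls have mean volume of order $t^{d/\theta}$~\cite{B3}. Ding, Fan and Huang~\cite{DFH} constructed the scaling limit of the metric. Recently B\"aumler and Hutchcroft~\cite{BH} obtained distance exponents for a wide class of scale and translation invariant structures on the line.

These results do not cover the HMN2d, which is not translation invariant. More importantly, they do not determine $I(t)$ in any of the models. The volume of a ball fixes its surface only on average over time, and a scaling limit does not resolve single time steps. Neither excludes that most cases occur on a sparse set of days. The same obstacle arises in first-passage percolation, where Damron, Hanson and Lam~\cite{DHL} obtained a boundary of order $t^{d-1}$ for most times.

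Here I prove that $I(t)$ is of order $t^{d_T-1}$ at \emph{all} times, both on the HMN2d and for long-range percolation in the plane. The infection probability is $\lambda=1$, the value that Ref.~\cite{Odor} uses to compare different $s$. The mechanism is that the infection must pass through certain single links, whose random end points blur the arrival time on all scales down to one step.

\section{Hierarchical modular networks}

The nodes are the sites of $\Z^2$, and $|\cdot|$ is the maximum norm. Fix nested tilings of $\Z^2$ by squares of side $2^n$, $n=0,1,\dots$, each square being the union of four squares of the previous tiling. These are the \emph{modules} of level $n$, and $Q_n(v)$ is the one containing $v$. The level $h(x,y)$ of a pair is the least $n$ with $Q_n(x)=Q_n(y)$.

The HMN2d consists of the nearest neighbor edges of the lattice together with random \emph{links}. Each pair independently receives a Poisson number of links with mean $\beta\,16^{-h(x,y)}$. Parallel links are merged, so a pair is linked with probability
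\begin{equation}
p(x,y)=1-\exp\big(-\beta\,16^{-h(x,y)}\big).
\end{equation}
This is the infinite $s=4$ network of Ref.~\cite{Odor}, with the embedding lattice included and with Poisson in place of Bernoulli link numbers. There a pair is linked with probability $b\,16^{-l}$ in each module of $4^{l+1}$ nodes that contains it, and summing over $l$ gives $\beta=256b/15$. The lattice is essential, since without it all components are finite~\cite{KMT,EHK}.

Let $G$ denote the network and $D$ its graph distance. A geodesic is a shortest path. I write $D_A$ and $\diam A$ for distance and diameter using only edges inside $A$, and $\dist$ for distance in the maximum norm. Positive constants $c,C$ may change from line to line. They do not depend on nodes, levels or time.

The analysis of the epidemic uses three properties, involving an exponent $\theta\in(0,1)$.
\begin{itemize}
\item[(P1)] All lattice edges are present. Other pairs are linked independently, with $c\,16^{-h(x,y)}\le p(x,y)\le C|x-y|^{-4}$, and $p(x,y)\le1-c$ if $|x-y|\ge2$.
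\item[(P2)] For every $q\ge1$, modules $Q$ of level $n$ satisfy $\E(\diam Q)^q\le C_q2^{q\theta n}$.
\item[(P3)] Modules $Q,Q'$ of level $n$ satisfy $\PP\big(D(Q,Q')\le2^{\theta n}\big)\le C\big(1+2^{-n}\dist(Q,Q')\big)^{-4}$.
\end{itemize}

\begin{theorem}\label{net}
For every $\beta>0$ the HMN2d has properties (P1)--(P3) with some $\theta(\beta)\in(0,1)$. The function $\theta$ is continuous and non-increasing. It tends to $1$ as $\beta\to0$ and to $0$ as $\beta\to\infty$.
\end{theorem}

Property (P1) is immediate, and the rest is proved in the Appendix. Making the four-node modules complete, as in Ref.~\cite{Odor}, changes distances by at most a factor of two and preserves (P1)--(P3).

The three properties also hold for long-range percolation on $\Z^2$, where $p(x,y)=1-\exp(-\beta\iint\|u-v\|_2^{-4}du\,dv)$ and the integrals run over the unit cells of $x$ and $y$. Here (P1) is elementary. Property (P2) follows from Theorem~6.1 of Ref.~\cite{B1}, which bounds an exponential moment of $2^{-\theta n}\diam Q$ uniformly in $n$. Ref.~\cite{B3} proves $\PP(D(x,y)\le t)\le C(t^{1/\theta}/|x-y|)^4$ for $t\ge1$. This gives (P3) by the Harris inequality, because each module has diameter at most $C2^{\theta n}$ with probability at least $1/2$.

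Summing (P3) over $Q'$ gives, for a module $Q$ of level $n$,
\begin{equation}\label{exit}
\PP\big(D(Q,y)\le2^{\theta n}\text{ for some $y$ with }\dist(y,Q)\ge R\big)\le C(2^n/R)^2 .
\end{equation}
Besides the Harris and van den Berg--Kesten (BK) inequalities~\cite{Grim}, I use Finner's inequality~\cite{Finner}. It states that $\E\prod_iF_i\le\prod_i(\E F_i^2)^{1/2}$ for non-negative functions $F_i$ of independent variables, if each variable enters at most two of them.

\section{Dynamical scaling}

At time $0$ a single seed, labeled $0$, is infected. In each step a susceptible node with an infected neighbor falls ill with probability $\lambda$. Simultaneously, each infected node recovers with probability $\nu\in(0,1]$. For $\lambda=1$ node $x$ falls ill at time $D(0,x)$. If $S_t$ is the number of nodes at distance exactly $t$ from the seed, then
\begin{equation}\label{prev}
I(t)=\sum_{u=0}^t(1-\nu)^{t-u}\,\E S_u .
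\end{equation}

\begin{theorem}\label{main}
Assume (P1)--(P3) and put $d_T=2/\theta$. For every position of the seed, every node $x$ and every integer $t\ge1$,
\begin{gather}
\PP\big(D(0,x)=t\big)\le\frac Ct\Big(1+\frac{|x|}{t^{1/\theta}}\Big)^{-3},\label{point}\\
c\,t^{d_T-1}\le\E S_t\le C\,t^{d_T-1}.\label{sphere}
\end{gather}
\end{theorem}

By Eqs.~(\ref{prev}) and (\ref{sphere}), $I(t)$ is of order $t^{d_T-1}$ for every $\nu$. Summing Eq.~(\ref{sphere}) over time shows that $d_T$ is indeed the topological dimension. By Theorem~\ref{net}, the growth exponent $d_T-1$ of the HMN2d takes every value in $(1,\infty)$.

Equation~(\ref{point}) also gives $\max_t\PP(D(0,x)=t)\le C|x|^{-\theta}$. This is optimal, because by (P2) $D(0,x)\le C|x|^\theta$ with probability at least $1/2$.

The proof first finds bottlenecks around a given node and shows that they smooth the law of distances. The upper bound applies this at the ends of long links on a geodesic. The lower bound applies it along a prescribed chain of links. Annuli that force the route of geodesics are a known device in random geometry~\cite{GM,DFH}, and the use of characteristic functions is that of classical local limit theorems.

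\subsection{Bottlenecks}

Fix a node $v$, and let $\Lambda_n=\Lambda_n(v)$ be the union of $Q_n(v)$ and the eight modules around it. It contains all points within distance $2^n$ of $v$, and none at distance $2^{n+1}$ or more. The ring $\Lambda_n\setminus\Lambda_{n-1}$ is a connected union of $27$ modules of level $n-1$. At least one of them lies in $Q_{n+1}(v)$, because $Q_{n+1}(v)\subset\Lambda_n$ consists of $16$ such modules and $\Lambda_{n-1}$ of only $9$.

Let $k$ be a large even constant. The \emph{shell} of level $\ell$ is $\Lambda_\ell\setminus\Lambda_{\ell-3k}$, and $\Lambda_{\ell-3k}$ is its \emph{hole}. The shell consists of three belts,
\begin{equation}
A_{\rm in}=\Lambda_{\ell-2k}\setminus\Lambda_{\ell-3k},\qquad
A_{\rm mid}=\Lambda_{\ell-k}\setminus\Lambda_{\ell-2k},\qquad
A_{\rm out}=\Lambda_{\ell}\setminus\Lambda_{\ell-k}.
\end{equation}
Put $r_\ell=2^{\theta(\ell-3k/2)}$. Fix a module $X$ of the outermost ring of $A_{\rm in}$ and a module $X'$ of the outermost ring of $A_{\rm out}$, both inside $Q_{\ell+1}(v)$. By (P1), $p(x,x')$ is of order $16^{-\ell}$ for all $x\in X$ and $x'\in X'$.

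The \emph{zone} of level $m$ is $\Lambda_m$. It is divided into the shells of levels $m,m-3k,\dots$, down to a large constant level $m_0(k)$, and a remaining hole. A \emph{leap} is a link from some $\Lambda_j$ to the outside of $\Lambda_{j+k-1}$, other than an $X$--$X'$ link of one of these shells. It \emph{spoils} the shell of level $\ell$ if its inner end is in $\Lambda_\ell$ and its outer end is not in the hole of that shell. A \emph{crossing} is a path between $A_{\rm in}$ and $A_{\rm out}$ with all interior nodes in $A_{\rm mid}$.

A shell is a \emph{gate} if the following hold.
\begin{itemize}
\item[(G1)] No leap spoils it.
\item[(G2)] $\diam A_{\rm in}\le r_\ell$, and every crossing other than an $X$--$X'$ link is longer than $3r_\ell$.
\item[(G3)] $\diam A_{\rm out}\le r_\ell$, and there is exactly one $X$--$X'$ link.
\end{itemize}
This link $(w,w')$, with $w\in X$, is the \emph{bridge} of the gate.

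\begin{lemma}\label{gate}
In a gate, a geodesic between two points outside $\Lambda_{\ell-k}$ does not enter $\Lambda_{\ell-2k}$. A geodesic from the hole to the outside of $\Lambda_\ell$ traverses the bridge outwards and does not return to $\Lambda_{\ell-2k}$.
\end{lemma}

\proof By (G1) no edge jumps over $A_{\rm in}$ or over $A_{\rm out}$. So every path between $\Lambda_{\ell-2k}$ and the outside of $\Lambda_{\ell-k}$ contains a crossing.

If the first geodesic entered $\Lambda_{\ell-2k}$, it would have a section with both ends in $A_{\rm out}$ that contains two crossings. This section has length at most $r_\ell$, but one of the two crossings is not the bridge. This contradicts (G2).

For the second geodesic, take the section from its first node in $A_{\rm in}$ to its last node in $A_{\rm out}$. Using the bridge shows that its length is at most $2r_\ell+1\le3r_\ell$. It contains an outward crossing, which by (G2) is the bridge. The first statement applies to the part that starts at $w'$. \qed

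Next I ensure that distances vary within $X$. Let $j_1<j_2$ be constants. For a module $Q$ of level $n\ge j_2$, put $\sigma=2^{\theta(n-j_1)}$ and fix a module $Q_*$ of level $n-j_2$ that touches the center of $Q$. Call $Q$ \emph{rough} if
\begin{itemize}
\item $\diam Q\le2^{\theta(n+j_1)}$;
\item all modules of level $n-j_2$ in $Q$ have diameter at most $\sigma/8$;
\item no path of length at most $\sigma$ leads from $Q_*$ out of $Q$.
\end{itemize}
By (P2) and Eq.~(\ref{exit}), the first and third conditions are likely when $j_1$ is large. By (P2) with $q>2/\theta$, the second is likely when $j_2$ is then taken large. Fix $j_1,j_2$ so that each module is rough with probability at least $0.99$. Deleting edges that are not inside $Q$ preserves roughness.

For $0<|\xi|\le\pi$, let $n(\xi)$ be the largest $n\ge j_2$ with $|\xi|2^{\theta(n+j_1)}\le\pi$. If there is none, let $n(\xi)=j_2$. A shell is \emph{$\xi$-rough} if $X$ has level at least $n(\xi)$ and at least half of the modules of level $n(\xi)$ in $X$ are rough. Here roughness is evaluated with the edges inside the shell, omitting $X$--$X'$ links.

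\begin{lemma}\label{count}
Fix $k$ and then $m_0$ large enough. Let $N(\xi)$ be the number of $\xi$-rough gates in a zone of level $m$. For every $a\in(0,1)$ there are $c,C$ such that $\E\,a^{N(\xi)}\le C(1+|\xi|2^{\theta m})^{-c}$.
\end{lemma}

\proof Consider the $J$ shells in which $X$ has level at least $n(\xi)$. They are the outermost ones, and $J\ge c\log(1+|\xi|2^{\theta m})-C$.

Summing (P2) over rings gives $\E\diam A_{\rm in}\le C2^{\theta(\ell-2k)}$, so $\PP(\diam A_{\rm in}>r_\ell)\le C2^{-\theta k/2}$. By Eq.~(\ref{exit}), applied at level $\ell-3k/2+O(1)$, a crossing of length at most $3r_\ell$ exists with probability at most $C2^{-k}$. By Markov's inequality, $\xi$-roughness fails with probability at most $0.02$. Hence, for large $k$, each of the $J$ shells is $\xi$-rough and satisfies (G2) with probability at least $7/8$. These events are independent. They hold in at least $3J/4$ shells, except with probability $e^{-cJ}$.

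To handle (G1), divide the zone into the $J$ shells and the region inside them. Let $U_i$ be the number of these shells that are spoiled by leaps with inner end in the $i$-th part. The $J+1$ variables $U_i$ are independent. By (P1), the mean number of links from $\Lambda_j$ to the outside of $\Lambda_{j'}$ is at most $C4^{j-j'}$ for $j'>j$. Summing over rings gives
\[
\PP(U_i\ge1)\le Ck4^{-k},\qquad \PP(U_i\ge u)\le C4^{-3k(u-2)}\quad(u\ge3).
\]
For large $k$ it follows that $\E e^{U_i}\le e^{1/8}$. So fewer than $J/4$ shells are spoiled, except with probability $Ce^{-J/8}$.

Condition (G3) involves only edges inside $A_{\rm out}$ and $X$--$X'$ links. None of these is a leap, and none has been examined so far. By (P1) there is exactly one $X$--$X'$ link with probability at least $c(k)$. The belt $A_{\rm out}$ is a connected union of at most $9\cdot4^k$ modules of level $\ell-k$. By (P2) there is $i=i(k)$ such that, with probability at least $1/2$, all its modules of level $\ell-k-i$ have diameter at most $4^{-k}r_\ell/100$. Independently, with probability at least $c(k)$, any two of these that share a module of level $\ell-k$ are linked. Then $\diam A_{\rm out}\le r_\ell$, provided $m_0$ is large.

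Thus, outside an event of probability $Ce^{-cJ}$, $N(\xi)$ dominates a binomial variable with $\lfloor J/2\rfloor$ trials and a fixed positive success probability. Therefore $\E\,a^{N(\xi)}\le Ce^{-cJ}$. \qed

\subsection{The effect of moving the bridges}

Let $v_1,\dots,v_K$ be nodes whose zones $Z_i=\Lambda_m(v_i)$ are disjoint. Delete the bridges of all their gates, and call the resulting graph $G^\circ$ and its distance $D^\circ$. Let $\mathcal F$ be the $\sigma$-field generated by $G^\circ$, the list of gates, and the outer ends of the bridges. Two networks are \emph{equivalent} if they agree in these data. They can then differ only in the inner ends of the bridges.

\begin{lemma}\label{smooth}
There is a constant $K\ge2$ for which the following hold for all $m\ge0$.
\begin{itemize}
\item[(a)] Geodesics between points outside the zones lie in $G^\circ$. There is an integer random variable $Y$, with $0\le Y\le C2^{\theta m}$, such that $\sum_iD(v_i,z_i)-Y$ is $\mathcal F$-measurable for all $z_1,\dots,z_K$ outside the zones.
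\item[(b)] A path in one network can be converted into a path with the same ends in any equivalent network. Its length grows by at most $C2^{\theta m}$, and each new edge lies inside a zone.
\item[(c)] For $\alpha=0,1$ the variables $W_\alpha=\int_{-\pi}^{\pi}|\xi|^\alpha\,\big|\E[e^{{\rm i}\xi Y}\mid\mathcal F]\big|\,d\xi$ satisfy $(\E W_\alpha^8)^{1/8}\le C2^{-(1+\alpha)\theta m}$.
\end{itemize}
\end{lemma}

By Fourier inversion, the conditional probabilities $g(y)=\PP(Y=y\mid\mathcal F)$ obey
\begin{equation}\label{inv}
g(y)\le W_0,\qquad|g(y+1)-g(y)|\le W_1 .
\end{equation}

\proof The first claim in (a) is Lemma~\ref{gate}. By the same lemma, a geodesic from $v_i$ to a point $z$ outside the zones traverses the bridges of $Z_i$ from the innermost to the outermost, and uses no other bridge. The sections between the bridges are geodesics of $G^\circ$. Hence
\begin{equation}
D(v_i,z)=\sum_{\gamma}\big[f_\gamma(w_\gamma)+1\big]+D^\circ(y_*,z),\qquad f_\gamma=D^\circ(y_\gamma,\cdot).
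\end{equation}
Here $\gamma$ runs over the gates of $Z_i$, $y_\gamma$ is the outer end of the preceding bridge, and $y_*$ is the outer end of the last one. If there is no such bridge, $v_i$ is used instead.

The functions $f_\gamma$ are $\mathcal F$-measurable. Let $Y$ be the sum of $f_\gamma(w_\gamma)-\min_Xf_\gamma$ over the gates of all zones. Each term is at most $\diam A_{\rm in}\le r_\ell$, and the $r_\ell$ form a geometric series in each zone. This proves (a). Rerouting a path inside $A_{\rm in}$ to the new end of each bridge proves (b).

Being a gate does not depend on where in $X$ the bridge starts. Given $\mathcal F$, the $w_\gamma$ are therefore independent. The probability of $w_\gamma=x$ is proportional to $p(x,w'_\gamma)/(1-p(x,w'_\gamma))$, so it is at least $c/|X|$. I claim that every $\xi$-rough gate satisfies
\begin{equation}\label{cramer}
\big|\E[e^{{\rm i}\xi f_\gamma(w_\gamma)}\mid\mathcal F]\big|\le1-c .
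\end{equation}

By (G1) all edges at $X$ lie inside the shell. So at least half of the modules of level $n=n(\xi)$ in $X$ are rough in $G^\circ$. Let $Q$ be one of them, and note that $y_\gamma\notin Q$. Follow a geodesic of $G^\circ$ from a point of $Q_*$ towards $y_\gamma$ for $\lfloor\sigma\rfloor$ steps. It stays in $Q$, and ends in some module $Q_{**}$ of level $n-j_2$. Since $\sigma\ge1$, all $x\in Q_*$ and $x'\in Q_{**}$ satisfy
\[
\sigma/4\le\lfloor\sigma\rfloor-2\cdot\sigma/8\le f_\gamma(x)-f_\gamma(x')\le2^{\theta(n+j_1)} .
\]
If $|\xi|2^{\theta(n+j_1)}\le\pi$, pair the points of $Q_*$ with those of $Q_{**}$. By the maximality of $n$, the phases $\xi f_\gamma$ in each pair differ by an amount in $[c,\pi]$.

Otherwise $n=j_2$ and $|\xi|\ge c$. The function $f_\gamma$ is integer valued, is not constant on $Q$, and changes by at most one along a lattice edge. So it differs by exactly one at two neighbors in $Q$, which I pair. Their phases again differ by an amount in $[c,\pi]$.

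In both cases the pairs cover a fraction at least $4^{-j_2}$ of $X$, and each point has probability at least $c/|X|$. This proves Eq.~(\ref{cramer}).

It follows that $|\E[e^{{\rm i}\xi Y}\mid\mathcal F]|\le\prod_iF_i$, where $F_i=(1-c)^{N_i(\xi)}\le1$ and $N_i(\xi)$ counts the $\xi$-rough gates in $Z_i$. The variable $F_i$ depends only on links with an end in $Z_i$, so each link enters at most two factors. Finner's inequality and Lemma~\ref{count} give
\[
\Big(\E\prod_iF_i^8\Big)^{1/8}\le\prod_i(\E F_i)^{1/16}\le C^K(1+|\xi|2^{\theta m})^{-cK},
\]
with $c$ independent of $K$. Choose $K$ with $cK\ge3$. Minkowski's integral inequality now gives (c). \qed

From now on $K$ is fixed, and $n$ is defined by $2^{\theta(n-1)}<t\le2^{\theta n}$. It suffices to treat large $t$. Indeed, for bounded $t$ Eq.~(\ref{point}) follows from (P3), and $S_t\ge1$ because the network is infinite, connected and locally finite.

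\subsection{Geodesics without long links}

Let $v_0,\dots,v_K$ be any nodes and let $m=n-j\ge0$. Call an edge \emph{short} if its ends are at distance less than $2^{m+3}$. Let $\mathcal R(T,T')$ be the event that there are nodes $y,z$ such that
\begin{itemize}
\item $D(v_i,y)\le T$ for some $i$, and $D(y,z)\ge T'$;
\item either $|y-z|<2^{m+3}$, or a path of at most $T$ short edges joins $y$ to $z$.
\end{itemize}
Put $\mathcal R=\mathcal R(t,t/7K)$ and $\mathcal R^+=\mathcal R(2t,t/8K)$.

\begin{lemma}\label{rare}
For every $q\geq 1$, $\PP(\mathcal R^+)\le C_q2^{-qj}$.
\end{lemma}

\proof One may assume that $j$ is large. By Eq.~(\ref{exit}), except with probability $C2^{-2qj}$, all possible $y$ are within distance $2^{n+qj}$ of some $v_i$. This region meets at most $C4^{(q+1)j}$ modules of level $m$. Put $m'=n-\lfloor(1-\theta)j/2\rfloor\ge m+3$.

If $|y-z|\le2^{m'}$, one of the nine modules in $\Lambda_{m'}(y)$ has diameter at least $ct$. By (P2) with a sufficiently high moment, this happens somewhere in the region with probability at most $C2^{-qj}$.

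Otherwise a self-avoiding path of at most $2t$ short edges covers a distance greater than $2^{m'}$. Let $M$ be a large constant. Cut the path whenever it has moved at least $M2^m$ from the previous cut point. This produces at least $N=\lfloor2^{m'-m}/(M+8)\rfloor$ complete pieces. Since $N2^{\theta m}\ge ct\,2^{(1-\theta)j/2}\ge4t$, at least half of the first $N$ pieces have length at most $2^{\theta m}$.

Given the starting module of level $m$, there are at most $(CM)^N$ choices for the modules of the cut points. By (P3) and the BK inequality, the probability of such a path is at most
\[
(CM)^N\,2^N\,(CM^{-4})^{N/2}\le e^{-N}
\]
for large $M$. As $N\ge c2^{j/2}$, the sum over starting modules is at most $C2^{-qj}$. \qed

\subsection{Upper bound on the arrival probability}

Suppose that $D(0,x)=t$, and choose a geodesic. Put $\tau=\lfloor t/(2K+1)\rfloor$. For $i=1,\dots,K$, let $e_i=(u_i,v_i)$ be an edge of largest Euclidean length among those traversed between times $(2i-1)\tau$ and $2i\tau$, measured with $|\cdot|$. Put $v_0=0$ and $u_{K+1}=x$, and call all $u_i,v_i$ \emph{marked points}.

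Let $\rho$ be the least distance in the maximum norm from one of $v_1,\dots,v_K$ to another marked point. Let $j_0$ be a large constant. Let $m$ be the largest integer in $[0,n-j_0]$ with $2^{m+2}\le\rho$, or $m=0$ if there is none. Put $j=n-m$.

If $j>j_0$, then $\mathcal R$ occurs in the network $G^-$ obtained by deleting $e_1,\dots,e_K$. Indeed, $\rho<2^{m+3}$, and there are two cases.
\begin{itemize}
\item Some $e_i$ is short. Then its whole time window consists of short edges, and the window has a section of length at least $(\tau-1)/2\ge t/7K$ that avoids $e_i$.
\item Some $v_i$ is at distance less than $2^{m+3}$ from a marked point other than $u_i$. These two points are at least $\tau$ steps apart on the geodesic.
\end{itemize}

Write $\psi(y)=(1+2^{-n}|y|)^{-3}$. If $m=0$, the same two cases show that $\mathcal R$ occurs in $G$ with the seed as the only base point. By H\"older's inequality, (P3) and Lemma~\ref{rare}, this contributes at most
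\[
\PP(D(0,x)\le t)^{3/4}\,\PP(\mathcal R^+)^{1/4}\le C\psi(x)/t .
\]

Now fix $m\ge1$ and the marked points. The zones $Z_i=\Lambda_m(v_i)$, $1\le i\le K$, are disjoint and contain no other marked points. The links $e_i$ are present, and $G^-$ belongs to the event $\mathcal A$ defined by the following conditions:
\begin{equation}\label{route}
L:=K+\sum_{i=0}^KD(v_i,u_{i+1})=t ;
\end{equation}
the $K+1$ distances in this sum are realized by edge-disjoint geodesics; and $\mathcal R$ occurs if $j>j_0$. The probability of all this is
\[
\PP(G^-\in\mathcal A)\prod_ip(u_i,v_i)\le C\,\PP(G\in\mathcal A)\prod_ip(u_i,v_i),
\]
because $G=G^-$ with probability at least $c$, independently of $G^-$.

The event $\mathcal A$ implies two $\mathcal F$-measurable events. The first, $\mathcal C$, is that $G^\circ$ contains edge-disjoint paths of length at most $t$ from $Z_i$ to $u_{i+1}$ for $i=0,\dots,K$, where $Z_0=\{0\}$. Such paths are the parts of the geodesics after their last bridges. Since $G^\circ\subset G$, the BK inequality and (P3) give
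\[
\PP(\mathcal C)^{3/4}\le C\prod_{i=0}^K\psi(u_{i+1}-v_i).
\]

The second event, $\mathcal R^*$, is that $\mathcal R$ occurs in some network equivalent to $G$. For $j=j_0$ let it be the sure event instead. Edges inside a zone are short. So for $j>j_0$ and large $j_0$, Lemma~\ref{smooth}(b) shows that $\mathcal R^*\subset\mathcal R^+$. In all cases $\PP(\mathcal R^*)\le C_q2^{-8qj}$.

By Lemma~\ref{smooth}(a), $L-Y$ is $\mathcal F$-measurable. Hence Eq.~(\ref{inv}), H\"older's inequality and Lemma~\ref{smooth}(c) yield
\begin{equation}
\PP(G\in\mathcal A)\le\E\big[W_0\,\mathbf 1_{\mathcal R^*}\mathbf 1_{\mathcal C}\big]\le C_q\,2^{-\theta m}\,2^{-qj}\prod_{i=0}^K\psi(u_{i+1}-v_i).
\end{equation}

It remains to sum over the marked points. One has $p(u_i,v_i)\le C\chi(v_i-u_i)$ with $\chi(y)=|y|^{-4}\mathbf 1\{|y|\ge2^m\}$. Splitting each convolution according to which argument exceeds half of the total displacement gives $\psi*\psi\le C4^n\psi$ and $\psi*\chi\le C4^{-m}\psi$. Therefore
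\begin{equation}
\PP(D(0,x)=t)\le\frac{C\psi(x)}t+C_q\,\psi(x)\,2^{-\theta n}\sum_{j\ge j_0}2^{(2K+\theta-q)j}.
\end{equation}
Taking $q=2K+2$ proves Eq.~(\ref{point}). Summing over $x$ proves the upper bound in Eq.~(\ref{sphere}).

\subsection{Lower bound on the prevalence}

Let $i_1,i_2$ be large constants. Choose modules $A_0\ni0,A_1,\dots,A_K$ of level $n-i_1$, at mutual distances at least $2^{n+i_2}$, inside one module $\widehat Q$ of level $n+i_2+C$. Put $m=n-i_1-4$ and $v_0=0$.

A \emph{chain} is a sequence of pairs $e_i=(u_i,v_i)$, $i=1,\dots,K$, with $u_i\in A_{i-1}$ and $v_i\in A_i$, such that $Z_i=\Lambda_m(v_i)\subset A_i$ and no $u_i$ lies in a zone. The last two conditions are met by a fixed positive fraction of all choices. By (P1),
\begin{equation}\label{weight}
\sum_{\rm chains}\ \prod_ip(u_i,v_i)\ge c(i_1,i_2)>0 .
\end{equation}
For a given chain, let $L(x)$ be the quantity $L$ of Eq.~(\ref{route}) with $u_{K+1}=x$. Call a network \emph{separated} if $D(A_i,A_{i'})>2t$ for all $i\ne i'$.

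Suppose that the links $e_i$ are present, and that the network $G^-$ without them is separated and has $L(x)=t$. In $G$, a self-avoiding path of length at most $t$ from $0$ to $x$ must then use $e_1,\dots,e_K$ in this order. Hence $D(0,x)=t$. Moreover $e_i$ is the only edge between $A_{i-1}$ and $A_i$, so at most one chain has these properties. A separated $G$ coincides with $G^-$, and so
\begin{equation}\label{low}
\E S_t\ge\sum_{\rm chains}\ \prod_ip(u_i,v_i)\sum_x\PP\big(G\text{ is separated},\ L(x)=t\big).
\end{equation}

Fix a chain. The constants can be chosen in the order below so that each of the following has probability at least $0.9$.
\begin{enumerate}
\item All $A_i$ have diameter at most $t/10K$. This holds by (P2) for large $i_1$. I also take $i_1$ so large that the bounds $C2^{\theta m}$ in Lemma~\ref{smooth}(a,b) are at most $t/10$.
\item $D(A_i,A_{i'})>4t$ for $i\ne i'$. This holds by (P3) for large $i_2$.
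\item $W_1\le C2^{-2\theta m}$, by Lemma~\ref{smooth}(c). The function $g$ is supported on $[0,C2^{\theta m}]$, so its maximum is at least $c2^{-\theta m}$. By Eq.~(\ref{inv}) there is then an $\mathcal F$-measurable integer interval $\mathcal J\subset[0,t/10]$ of length at least $\delta t$ on which $g\ge c/t$. Here $\delta>0$ is a constant.
\item All modules of level $n-i_3$ in $\widehat Q$ have diameter at most $\delta t/4$. This holds by (P2) for a large constant $i_3$.
\end{enumerate}

Assume all four. By item 2 and Lemma~\ref{smooth}(b), every equivalent network is separated. The condition $t-(L(x)-Y)\in\mathcal J$ says that $D(v_K,x)$ lies in a certain interval of length at least $\delta t$. By item 1 this interval is contained in $[t/2,2t]$. By items 1 and 2, such $x$ lie outside all $A_i$, and hence outside the zones.

Follow a lattice path in $\widehat Q$ from $v_K$ to $0$. Along it $D(v_K,\cdot)$ changes by at most one per step, and goes from $0$ to more than $4t$. So it hits the rounded midpoint of the interval at some node. By item 4, all $4^{n-i_3}$ nodes in the module of level $n-i_3$ of that node satisfy the condition.

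Consider now the event that $\mathcal J$ exists, all equivalent networks are separated, and at least $4^{n-i_3}$ nodes $x$ outside the zones satisfy $t-(L(x)-Y)\in\mathcal J$. It is $\mathcal F$-measurable by Lemma~\ref{smooth}(a), and it has probability at least $0.6$. On this event each such $x$ has $\PP(L(x)=t\mid\mathcal F)\ge c/t$. So the inner sum in Eq.~(\ref{low}) is at least $c4^n/t$. With Eq.~(\ref{weight}) this gives $\E S_t\ge ct^{2/\theta-1}$, which completes the proof of Theorem~\ref{main}.

\section{Conclusions}

For $\lambda=1$, the supercritical law $I(t)\propto t^{d_T-1}$ observed in Ref.~\cite{Odor} holds on the HMN2d at every time step, up to constant factors. It is non-universal, since the exponent varies continuously over $(1,\infty)$ with the density of long links. Keeping each link with probability $\mu$, before parallel links are merged, replaces $\beta$ by $\mu\beta$. Restricting long-range contacts therefore brings the exponent continuously down to the lattice value $1$.

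For long-range percolation in the plane, Theorem~\ref{main} strengthens the volume law of Ref.~\cite{B3} from balls to spheres of every radius. In both models it gives the optimal bound on the probability of a prescribed infection time.

The results concern the ensemble average on the infinite network. I have not shown that $I(t)/t^{d_T-1}$ converges, and on the HMN2d the discrete scale invariance may produce log-periodic oscillations. The proof uses that every lattice contact transmits. It says nothing about $\lambda<1$, about the critical exponents reported in Ref.~\cite{Odor}, or about mobility.

\section*{Appendix}

This Appendix proves Theorem~\ref{net}. The coarse graining and the iteration over scales follow the strategy of Refs.~\cite{DS,B1}. The reflection symmetry of modules takes the place of translation invariance. The letters $j,k,m,n$ are reused.

Contracting the modules of level $m$ to points reproduces the network in law, because there are $16^m$ pairs between two of them. The contracted network is independent of the links inside these modules. A node has on average at most $\beta4^{-m}/4$ links of level above $m$. For a module $Q$ of level $n$ put
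\[
a_n=1+\max_{u,v\in Q}\E D_Q(u,v)\le2^{n+1}.
\]

\medskip\noindent\emph{1. The exponent.}
Take a geodesic of the contracted network and fill in the passages through the contracted modules. This gives $a_{m+n}\le a_ma_n$. Hence $\theta=\lim n^{-1}\log_2a_n$ exists, and $a_n\ge2^{\theta n}$.

Let $b_n$ be one plus the mean of $D_Q$ between two adjacent corners of $Q$. Then $b_{n+1}\le2b_n$, so $b=\lim2^{-n}b_n$ exists. Traveling along the sides of modules of level $n-2$ gives $a_n\le2a_{n-2}+6b_{n-2}$. Thus $\limsup2^{-n}a_n\le3b$.

The modules of level $n-3$ at two adjacent corners are linked with probability $p_0=1-\exp(-\beta16^{-3})$. Therefore $b_n\le8(1-p_0)b_{n-3}+2p_0a_{n-3}$, and $b\le(1-p_0)b+\frac34p_0b$. So $b=0$, $a_n=o(2^n)$, and $\theta<1$.

\medskip\noindent\emph{2. Cutting a path into steps.}
Fix $m$, call links of level above $m$ \emph{high}, and let $D_m$ be the distance without them. For a module $Q$, let $Q^+$ be its union with the eight surrounding modules. Call the pair $(m,\sigma)$ \emph{slow} if modules $Q$ of level $m$ satisfy
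\begin{gather}
\PP\big(D_m(Q,\Z^2\setminus Q^+)\le\sigma\big)\le\epsilon,\label{S1}\\
\sum_{v\in Q}\sum_{y\in Q^+}\PP\big(D_m(v,y)\le\sigma\big)\le\epsilon\,16^m.\label{S2}
\end{gather}
The small constant $\epsilon$ will depend only on an upper bound for $\beta$.

Cut a self-avoiding path into steps. A step that starts in the module $Q$ of level $m$ ends when the path traverses a high link (type II) or otherwise leaves $Q^+$ (type I), whichever comes first. A final incomplete step may remain. Let $|Q-Q'|$ be the distance between the centers of two modules in units of $2^m$.

\begin{lemma}\label{steps}
Let $(m,\sigma)$ be slow. The probability that some self-avoiding path from $Q$ to $Q'$ has $N$ complete steps and length at most $\sigma\max(1,N/4)$ is at most $Ce^{-N}(1+|Q-Q'|)^{-4}$. For paths without high links, Eq.~(\ref{S1}) suffices.
\end{lemma}

\proof Call a step \emph{testable} if it has type I, or has type II and follows a step of type II. Of two consecutive steps at least one is testable. If $N\ge4$, fewer than $N/4$ steps are longer than $\sigma$. So there is a set $F$ of at least $N/4-1/2$ testable steps of length at most $\sigma$. For $N<4$ take $F=\emptyset$.

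Fix the types, the set $F$, and the modules $Q_0=Q,Q_1,\dots,Q_N$ of the cut points. Step $i$, if of type II, ends with a link from some $y_i\in Q_{i-1}^+$ to some $z_i\in Q_i$. This link has probability at most $C16^{-m}(1+|Q_i-Q_{i-1}|)^{-4}$. The high links used are distinct and independent of $D_m$.

A step in $F$ witnesses either the event in Eq.~(\ref{S1}) or the event $D_m(z_{i-1},y_i)\le\sigma$, and the witnesses are edge-disjoint. Apply the BK inequality, and sum over the $y_i$ and $z_i$ using Eq.~(\ref{S2}). The result is at most
\[
\epsilon^{|F|}\prod_{i=1}^N\kappa(Q_i-Q_{i-1}),\qquad\kappa(\Delta)=C(1+|\Delta|)^{-4}.
\]
Now sum over the types, $F$ and the modules, using $\kappa*\kappa\le C\kappa$ and $Q'\subset Q_N^+$. For $N\ge4$ this gives $C^{N+1}\epsilon^{N/4-1/2}(1+|Q-Q'|)^{-4}$, and for $N<4$ it gives $C(1+|Q-Q'|)^{-4}$. Choose $\epsilon$ with $C\epsilon^{1/4}\le e^{-1}$. \qed

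\noindent\emph{3. Growth and moments.}
Counting paths shows that the ball of fixed radius $t$ has mean size at most $C_t$. It also shows that this ball reaches distance $R$ with probability at most $C_tR^{-2}$, since an edge of length at least $R/t$ is needed. In particular $a_n\to\infty$.

Let $(m,\sigma)$ be slow, and consider a module of level $m+n$. Choose $u,v$ in it so that their distance $\Delta$ in the contracted module has mean $a_n-1$. If a geodesic of the module from $u$ to $v$ has $N$ steps, then $\Delta\le3N+2$.

Let $N^*$ be the largest $N'$ such that some self-avoiding path from $u$ has $N'$ steps and length at most $\sigma N'/4$. By Lemma~\ref{steps}, $\E N^*\le C$. The geodesic has length at least $\sigma(N-N^*)/4$. Taking expectations gives $a_{m+n}\ge\sigma(a_n-C)/12$. Thus there is a constant $n_0$ such that
\begin{equation}\label{super}
a_{m+n}\ge\sigma a_n/24\qquad\text{if $(m,\sigma)$ is slow and $n\ge n_0$.}
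\end{equation}

The pair $(m,48)$ is slow for large $m$. Indeed, the path in Eq.~(\ref{S1}) must cover a distance $2^m$ from one of the $O(2^m)$ boundary nodes of $Q$, which has probability $O(2^{-m})$. The sum in Eq.~(\ref{S2}) is $O(4^m)$. Equation~(\ref{super}) and submultiplicativity now give $\theta_1>0$ with
\begin{equation}\label{grow}
a_{n+j}\ge c\,2^{\theta_1j}a_n\qquad(n,j\ge0).
\end{equation}
In particular $\theta>0$.

Let $M_n$ be the maximum over $u,v\in Q$ of the $L^q$ norm of $1+D_Q(u,v)$, where $q>2/\theta_1$. Join $u$ to $v$ through at most $2^{k+1}$ modules of level $n-k$, with fixed entry and exit nodes. Rosenthal's inequality~\cite{Ros} states that $\E(\sum Y_i)^q\le C_q[(\sum\E Y_i)^q+\sum\E Y_i^q]$ for independent $Y_i\ge0$. It gives
\[
M_n\le C_q\big(2^{k}a_{n-k}+2^{k/q}M_{n-k}\big).
\]
For large $k$, Eq.~(\ref{grow}) turns this into $M_n/a_n\le C+\frac12M_{n-k}/a_{n-k}$. Hence $M_n\le Ca_n$.

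Next join each node to the lower left corner of $Q$ through the lower left corners of its successive modules. At level $j$ there are $4^{n-j+1}$ possible passages. So
\begin{equation}\label{mom}
\big(\E(\diam Q)^q\big)^{1/q}\le2\sum_{j=1}^n4^{(n-j+1)/q}M_j\le C_qa_n .
\end{equation}

\noindent\emph{4. Leaving a module takes time.}
The \emph{core} of a module $Q$ of level $n$ is the union of its four central modules of level $n-k$. Let $B$ be a module of level $n-k$ on the boundary of $Q$, and let $\mu$ be the mean of $D_Q$ between the core and $B$.

The law inside a module has the symmetries of the square. Using copies of $B$ and their mirror images, fixed nodes in the cores of two adjacent modules can be joined within their union at mean cost at most $2\mu+Ca_{n-k}$. Consequently
\[
a_{n+k'}\le2a_n+2^{k'+1}(2\mu+Ca_{n-k}).
\]
By Eq.~(\ref{grow}) one can fix $k'$ with $a_{n+k'}\ge4a_n$, and then fix $k$ so large that $\mu\ge ca_n$.

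By Eq.~(\ref{mom}) and the Paley--Zygmund inequality, the distance from the core to $B$ exceeds $\mu/2$ with probability at least $c$. These events are decreasing, and there are boundedly many $B$. By the Harris inequality, with probability at least $c$ the distance $D_Q$ from the core to the boundary of $Q$ exceeds $ca_n$. Call $Q$ \emph{thick} in this case. Thickness does not depend on the links inside the core.

\begin{lemma}\label{term}
For all $\epsilon'>0$ and $j\ge0$ there is $\delta>0$ such that the following holds for large $m$. If $v$ is uniform in a module of level $m$, then with probability at least $1-\epsilon'$ every path from $v$ that leaves $Q_{m-j}(v)$ is longer than $\delta a_m$.
\end{lemma}

\proof Let $g\ge k$ and $n_i=m-j-2gi$ for $i=1,\dots,J$. Let $E_i$ be the event that $v$ lies in the core of $Q_{n_i}(v)$, that this module is thick, and that no link of level in $(n_i,n_i+g]$ touches it.

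The conditions on $v$ concern disjoint blocks of its binary digits. Given $v$, the other conditions concern links that are inside $Q_{n_i+g}(v)$ but not inside $Q_{n_i-g}(v)$. So the $E_i$ are independent, and each has probability at least some $c$ that does not depend on $g$.

Choose $J$ with $(1-c)^J\le\epsilon'/2$, and then $g$ with $J\beta4^{-g}\le\epsilon'/2$. With probability at least $1-\epsilon'$, some $E_i$ occurs and no link of level above $n_i+g$ touches $Q_{n_i}(v)$. A path leaving $Q_{n_i}(v)$ must then reach its boundary from inside. Its length exceeds $ca_{n_i}\ge ca_m/a_{m-n_i}$, and $m-n_i$ is bounded. \qed

\noindent\emph{5. Induction on the level.}
Choose a new large $k$ with $a_k\le2^{k-3}$, which is possible by part 1. Suppose that Eq.~(\ref{S1}) holds for $(m,\sigma)$. Let $Q$ be a module of level $m+k$. Consider a path of length at most $2^{k-3}\sigma$ from $Q$ to its first exit from $Q^+$, with no link of level above $m+k$.

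If the path has no link of level above $m$, it has $N\ge2^{k-1}$ steps. By Lemma~\ref{steps}, such a path exists with probability at most
\begin{equation}\label{nolink}
C4^k\exp(-2^{k-1})\le\epsilon/2 ,
\end{equation}
provided $k$ is large.

Otherwise let $v\in Q^+$ be the far end of its last link of level above $m$. From $v$ the path leaves $Q_m(v)$ without using such links. These links are independent of $D_m$, and all nodes have the same mean number of them. So if $2^{k-3}\sigma\le\delta a_m$, Lemma~\ref{term} bounds the probability of this case by $9\cdot4^k\beta\epsilon'$. Choose $\epsilon'$ so that this is at most $\epsilon/2$, and choose $j$ and $\epsilon'$ so that also $4^{-j}+9\epsilon'\le\epsilon$.

Fix a large $m_1$, and fix $\delta'>0$ with $\delta'2^{k-3}\le\delta$ and $\delta'a_{m_1}<1$. Equation~(\ref{S1}) holds trivially for $(m_1,\delta'a_{m_1})$. Since $a_{m+k}\le2^{k-3}a_m$, the two cases above show by induction that it holds for $(m,\delta'a_m)$ whenever $m\in m_1+k\mathbb N$. By Lemma~\ref{term}, the sum in Eq.~(\ref{S2}) is at most $(4^{-j}+9\epsilon')16^m$. Hence all these pairs are slow.

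Iterating Eq.~(\ref{super}) with $n=m,2m,\dots$ gives $\delta'a_m/24\le2^{\theta m}$ for these $m$. With submultiplicativity,
\begin{equation}\label{two}
2^{\theta n}\le a_n\le C2^{\theta n}\qquad\text{for all }n .
\end{equation}
Now (P2) follows from Eq.~(\ref{mom}). For (P3), choose $m\in m_1+k\mathbb N$ with $n\le m\le n+C$ and $\delta'a_m\ge2^{\theta n}$, and sum the bound of Lemma~\ref{steps} over $N$.

\medskip\noindent\emph{6. Dependence on $\beta$.}
Each $a_n$ is continuous and non-increasing in $\beta$. The constants above depend only on an upper bound for $\beta$ and on the $k$ of part 5. By monotonicity, a $k$ that works for one value of $\beta$ satisfies $a_k\le2^{k-3}$ for all larger values. So Eq.~(\ref{two}) is uniform on compact subsets of $(0,\infty)$. Thus $\theta$ is a locally uniform limit of continuous non-increasing functions.

As $\beta\to\infty$, $a_n\to2$ for each fixed $n\geq 1$. Since $\theta\le n^{-1}\log_2a_n$, it follows that $\theta\to0$.

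Finally let $\beta\le1$, and take any $k$ for which Eq.~(\ref{nolink}) holds. If $9\cdot4^k\beta\le\epsilon/2$, the second case in part 5 has probability at most $\epsilon/2$ for every $\sigma$. Starting from $(0,1/2)$, Eq.~(\ref{S1}) then holds for all pairs $(ik,2^{(k-3)i}/2)$. With probability at least $c$, independently of $D_{ik}$, a module of level $ik+2$ contains no link of level above $ik$. Considering its opposite corners gives $a_{ik+2}\ge c2^{(k-3)i}$, so $\theta\ge1-3/k$. Hence $\theta\to1$ as $\beta\to0$, which completes the proof of Theorem~\ref{net}.

\end{document}
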